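\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Lam}{\Lambda}
\newcommand{\tht}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\nm}[2]{\lVert#1\rVert_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
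\newtheorem*{stand}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[The sharp window for blurred-in-time data assimilation]{The sharp averaging window for data assimilation of the surface quasi-geostrophic equation with blurred-in-time measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jolly, Martinez, Olson and Titi showed that nudging recovers a solution of the subcritical surface quasi-geostrophic equation from coarse observations averaged over a sufficiently short time window. We prove global well-posedness and exponential synchronization for every dissipation exponent $0<\gam\le2$. This settles the critical case, and the supercritical case for sufficiently regular reference flows. We also identify the longest admissible window $\de_*$ when the nudging parameter $\mu$ is large. It is given by an explicit formula that does not involve the spatial resolution. For $\de\le(1-\eps)\de_*$ the algorithm recovers every regular flow of a given maximal speed, and for $\de\ge(1+\eps)\de_*$ it does not. In the subcritical case the threshold is $\mu\de=\pi^2/9$. In the supercritical case it is set by the time that the flow takes to carry small structures past a sensor.
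\end{abstract}

\maketitle

\section{Introduction}

The dissipative surface quasi-geostrophic (SQG) equation describes the temperature on the boundary of a rapidly rotating, stratified fluid. On $\T^2=[-\pi,\pi]^2$ it reads
\begin{equation}\label{sqg}
\partial_t\tht+\kap\Lam^\gam\tht+u\cdot\nabla\tht=f,\qquad u=\Ri^\perp\tht:=(\partial_2,-\partial_1)\Lam^{-1}\tht,
\end{equation}
where $\Lam=(-\Delta)^{1/2}$, $\kap>0$ and $0<\gam\le2$. The cases $\gam>1$, $\gam=1$ and $\gam<1$ are called subcritical, critical and supercritical. The mathematical study of \eqref{sqg} goes back to \cite{CMT,Res}. Global regularity in the critical case was proved in \cite{CV,KNV}, and the forced critical equation has a global attractor \cite{CTV}. In the supercritical case, solutions are known to be regular as long as they stay bounded in $C^\al$ for some $\al>1-\gam$ \cite{CW}.

The aim of data assimilation is to recover $\tht$ from partial observations. In the nudging method of Azouani, Olson and Titi \cite{AOT}, a second copy of the equation is relaxed toward a coarse interpolant $J_h\tht$ of the data. Jolly, Martinez and Titi \cite{JMT} applied this method to subcritical SQG. Since instruments average in time, Jolly, Martinez, Olson and Titi \cite{JMOT} then introduced the system
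\begin{equation}\label{nudge}
\partial_t\eta+\kap\Lam^\gam\eta+v\cdot\nabla\eta=f-\mu J_h(\bar\eta-\bar\tht),\qquad v=\Ri^\perp\eta,\qquad \eta|_{[-\ell,0]}=g,
\end{equation}
where
\[
\bar\phi(t):=\int_a^{a+1}\phi(t-\de s)\,ds,\qquad \ell:=(a+1)\de .
\]
They take $a=1$, so that the average is over $[t-2\de,t-\de]$. We allow any lag $a\ge0$. The choice $a=0$ is the plain moving average over $[t-\de,t]$.

The main theorem of \cite{JMOT} concerns $1<\gam<2$. It states that $\eta-\tht\to0$ exponentially in $L^2$ if
\begin{equation}\label{old}
C\Big(\kap^{-1}\sup_t\nm{\tht(t)}{L^p}\Big)^{\gam/(\gam-1-2/p)}\le\frac\mu\kap\le c\,h^{-\gam},\qquad \frac2p<\gam-1,
\end{equation}
and if $\de$ is small in terms of $h$ and $g$. For a fixed flow, the smallness conditions force $\de=O(h^{6+\gam})$. The critical case is left open there. Determining modes for $\gam\le1$ were studied by Cheskidov and Dai \cite{CD}, but we know of no synchronization theorem for \eqref{nudge} in that range, even with $\de=0$. Nudging with delayed or discrete-in-time data has been analyzed for the Navier--Stokes equations \cite{FMT,CO}. It is well known that a delay can destabilize a feedback; see \cite{HVL} for the scalar theory and \cite{KR} for parabolic equations.

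Let $U$ be a bound for $|u|$, and let $N=(\mu/\kap)^{1/\gam}$ be the wavenumber at which dissipation and nudging balance. In \eqref{destar} below we define an explicit window $\de_*$. For $a=1$ it satisfies, as $\mu\to\infty$,
\[
\de_*\sim\frac{\pi^2}{9\mu}\quad(\gam>1),\qquad
\de_*=\frac{\tau(U/\kap)}{\mu}\quad(\gam=1),\qquad
\de_*\sim\frac{1}{b_*UN}\quad(\gam<1),
\]
with an explicit function $\tau$ and an explicit constant $b_*$. Our results are as follows.
\begin{enumerate}
\item Let $0<\gam\le2$. If $\mu$ is large, $\mu h^\gam\le c\kap$ and $\de\le(1-\eps)\de_*$, then \eqref{nudge} is globally well posed, and $\eta-\tht\to0$ in a H\"older norm at a rate proportional to $\mu$ (Theorem \ref{thm1}). Nodal observations, which are excluded in \cite{JMOT}, are allowed.
\item If $\de\ge(1+\eps)\de_*$, then synchronization fails for some smooth flow of speed at most $U$, with $g$ arbitrarily close to $\tht$ (Theorem \ref{thm2}).
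\item Let $\gam>1$ and $a=1$. Under a condition of the form \eqref{old}, and for $g$ no larger than $\tht$, it suffices that $\mu\de\le(1-\eps)\pi^2/9$ (Theorem \ref{thm3}).
\item For every $\gam$ and every $g$ in $L^2$, one may choose $\mu$ and $h$ independently of $g$, at the price of an explicit further restriction on $\de$ (Theorem \ref{thm4}).
\end{enumerate}

In \cite{JMOT} the difference between averaged and instantaneous data is treated as an error. Near $\de_*$ that difference is not small, so we keep the delay in the principal part of the equation. We follow each dyadic block of $\eta-\tht$ along a particle path. In the moving frame, transport disappears to leading order, and the delay in time becomes a shift in space. This leaves a scalar delay equation whose stability boundary is $\de_*$. Freezing a drift along its trajectories is a familiar device, see Silvestre \cite{Sil}, and our commutator identity is that of Constantin, E and Titi \cite{CET}. For the converse we construct a neutral mode on a Kolmogorov flow. We turn it into an exact nonlinear solution by Golovkin's trick, which was revived in \cite{DM} and used for SQG in \cite{CFMS}.

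\section{Preliminaries}

\subsection{Function spaces}
All functions are periodic and have mean zero. Fix a radial Schwartz function $\varphi$ on $\R^2$ such that $\hat\varphi$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_\lam\hat\varphi(\xi/\lam)=1$ for $|\xi|\ge1$. Here and below $\lam\in\{1,2,4,\dots\}$. Put $\varphi_\lam=\lam^2\varphi(\lam\,\cdot)$, $\Delta_\lam\phi=\varphi_\lam*\phi$ and
\[
\nm{\phi}{C^s}:=\sup_\lam\lam^s\nm{\Delta_\lam\phi}{\infty},\qquad s>0 .
\]
For $0<s<1$ this is equivalent to the H\"older norm. The operator $\Ri^\perp$ is bounded on each $C^s$. For a nonnegative function of time we write $Y^*(t):=\sup_{[t-\ell,t]}Y$.

If $\nabla\cdot v=0$, then
\[
\big(\Delta_\lam\nabla\cdot(v\phi)-v\cdot\nabla\Delta_\lam\phi\big)(x)=\int_{\R^2}\nabla\varphi_\lam(y)\cdot\big(v(x-y)-v(x)\big)\big(\phi(x-y)-\phi(x)\big)\,dy .
\]
Hence, for $s,s'\in(0,1)$,
\begin{equation}\label{cet}
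\nm{\Delta_\lam\nabla\cdot(v\phi)-v\cdot\nabla\Delta_\lam\phi}{\infty}\le C\lam^{1-s-s'}\nm{v}{C^s}\nm{\phi}{C^{s'}} .
\end{equation}

\subsection{Interpolant observables}
The operator $J_h$ is linear and preserves the mean-zero condition. In Theorem \ref{thm1} we assume, for continuous and Lipschitz $\phi$ respectively,
\begin{equation}\label{J1}
\nm{J_h\phi}{\infty}\le c_J\nm{\phi}{\infty},\qquad
\nm{\nabla J_h\phi}{\infty}+h^{-1}\nm{\phi-J_h\phi}{\infty}\le c_J\nm{\nabla\phi}{\infty}.
\end{equation}
One example is $\sum_Q\phi_Q\psi_Q$ minus its mean. Here $\{\psi_Q\}$ is a smooth partition of unity adapted to a grid of squares of side $h$, and $\phi_Q$ is a local average or a nodal value of $\phi$. Another example is a \emph{spectral interpolant}. By this we mean a Fourier multiplier $j(h\xi)$, where $j\in C_c^\infty(\R^2)$ is radial, $0\le j\le1$, and $j=1$ on the unit disc.

Let $0<s<1$. Split $\phi$ into a Lipschitz part and a remainder by mollifying at scale $\min\{h,\lam^{-1}\}$. Then \eqref{J1} gives
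\begin{equation}\label{Jblock}
\nm{\Delta_\lam(I-J_h)\phi}{\infty}\le C\min\{h,\lam^{-1}\}^s\nm{\phi}{C^s}.
\end{equation}
In Theorems \ref{thm3} and \ref{thm4} we use instead two of the assumptions of \cite{JMOT}:
\begin{equation}\label{J2}
\nm{J_h\phi}{L^q}\le c_J\nm{\phi}{L^q},\qquad \nm{\phi-J_h\phi}{H^{-1}}\le c_Jh\nm{\phi}{L^2}.
\end{equation}

\subsection{Time averages and the critical window}
Let $m(\sigma)=\int_a^{a+1}e^{-\sigma s}\,ds$. For real $\om$ we have $m(i\om)=\cc(\om)-i\sn(\om)$, where
\[
\cc(\om)=\cos\big((a+\tfrac12)\om\big)\frac{\sin(\om/2)}{\om/2},\qquad
\sn(\om)=\sin\big((a+\tfrac12)\om\big)\frac{\sin(\om/2)}{\om/2}.
\]
The first positive zero of $\cc$ is $\om_*=\pi/(2a+1)$, and $\cc$ changes sign there. Set
\[
\tau_*:=\frac{\om_*}{\sn(\om_*)}=\frac{\om_*^2}{2\sin(\om_*/2)} .
\]
Thus $\tau_*=\pi^2/9$ for $a=1$, and $\tau_*=\pi^2/2$ for $a=0$. The function $|\sin(\om/2)|/\om^2$ decreases on $(0,\pi]$ and afterwards stays below its value at $\pi$. Therefore
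\begin{equation}\label{first}
|\sn(\om)|/\om<1/\tau_*\qquad\text{for }\om>\om_* .
\end{equation}
With $N=(\mu/\kap)^{1/\gam}$ and $\Omega=\{\om>0:\cc(\om)\le0\}$, we define the critical window by
\begin{equation}\label{destar}
\frac1{\de_*}:=\max_{\om\in\Omega}\Phi(\om),\qquad
\Phi(\om):=\frac{\mu\,\sn(\om)+UN|\cc(\om)|^{1/\gam}}{\om}.
\end{equation}
Let $b_*=\max_\Omega|\cc(\om)|^{1/\gam}/\om$. By \eqref{first},
\begin{equation}\label{sandwich}
\max\Big\{\frac\mu{\tau_*},\ b_*UN-\frac\mu{\tau_*}\Big\}\le\frac1{\de_*}\le\frac\mu{\tau_*}+b_*UN .
\end{equation}
This gives the asymptotics stated in the introduction. For $\gam=1$, the product $\mu\de_*$ depends only on $U/\kap$ and $a$.

\section{Standing hypotheses and statements of the main theorems}

\begin{stand}
Let $M,U>0$ and $0<\eps<1$. Assume:
\begin{enumerate}[(H1)]
\item $0<\gam\le2$, $\kap>0$ and $a\ge0$;
\item $\max\{0,1-\gam\}<\al<1$, $\be\ge\al$ and $\be>\al+1-\gam$;
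\item $\tht$ solves \eqref{sqg} for $t\ge-\ell$, with a possibly time-dependent force, and $\nm{\tht(t)}{C^\be}\le M$, $\nm{f(t)}{L^1}\le M$, $\nm{u(t)}{\infty}\le U$;
\item $g$ is continuous on $[-\ell,0]\times\T^2$ and $\nm{g(t)}{C^\al}\le M$;
\item $J_h$ satisfies \eqref{J1}.
\end{enumerate}
\end{stand}

\begin{thm}\label{thm1}
There are $c_0,c_1>0$, depending only on $\gam,\al,a,c_J,\eps$, and $\mu_0,K$, depending also on $\be,\kap,M,U$, with the following property. Suppose that the Standing Hypotheses hold and that
\begin{equation}\label{cond}
\mu\ge\mu_0,\qquad \mu h^\gam\le c_0\kap,\qquad 0\le\de\le(1-\eps)\de_* .
\end{equation}
Then \eqref{nudge} has a unique global continuous solution in $L^\infty_{\rm loc}([0,\infty);C^\al)$, and
\begin{equation}\label{sync}
\nm{\eta(t)-\tht(t)}{C^\al}\le Ke^{-c_1\mu t}\sup_{[-\ell,0]}\nm{g-\tht}{C^\al},\qquad t\ge0 .
\end{equation}
\end{thm}

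In the critical case, (H3) is automatic after a transient. Let $\gam=1$, and let $f\in L^\infty\cap H^1$ be independent of time. By \cite{CTV}, every solution with data in $H^1$ eventually enters and remains in a bounded subset $\mathcal B$ of $H^{3/2}$ that depends only on $\kap$ and $f$. Since $H^{3/2}\subset C^{1/2}$, we may take $\al=1/4$ and $\be=1/2$.

\begin{coro}
Let $\gam=1$ and $f\in L^\infty\cap H^1$. Suppose that $\tht(t)\in\mathcal B$ for $t\ge-\ell$, and that $g$ is continuous with values in $\mathcal B\cup\{0\}$. If \eqref{J1} and \eqref{cond} hold, then \eqref{sync} holds with $\al=1/4$. The constants $U$, $\mu_0$ and $K$ can be chosen to depend only on $\kap,f,a,c_J,\eps$.
\end{coro}

The next theorem shows that $\de_*$ cannot be enlarged.

\begin{thm}\label{thm2}
Assume (H1) and (H2), and let $U>0$ and $0<\eps<1$. If $a=0$, fix also $L>0$ and consider only windows with $\mu\de\le L$. Then there are $M$ and $\mu_1$ with the following property. Suppose that
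\[
\mu\ge\mu_1,\qquad \mu h^\gam\le\kap/4,\qquad \de\ge(1+\eps)\de_*,
\]
and that $J_h$ is a spectral interpolant. Then there are smooth $\tht,f,g$ satisfying (H3) and (H4), with $g-\tht$ as small as we please, for which \eqref{nudge} has a global smooth solution with
\[
\liminf_{t\to\infty}\nm{\eta(t)-\tht(t)}{L^2}>0 .
\]
The force is either zero or periodic in time.
\end{thm}

The last two theorems concern rougher data. They do not use the Standing Hypotheses, apart from (H1).

\begin{thm}\label{thm3}
Let $1<\gam\le2$, $0<2/p<\gam-1$ and $0<\eps<1$, and assume \eqref{J2} for $q=2$ and $q=2p$. Let $\tht$ be a solution of \eqref{sqg} for $t\ge-\ell$. Suppose that $\tht$ and $g$ are continuous in time with values in $L^p$, with norms at most $\Theta$. There are $c,C>0$, depending only on $\gam,p,a,c_J,\eps$, such that if
\[
C\Big(\frac\Theta\kap\Big)^{\gam/(\gam-1-2/p)}\le\frac\mu\kap\le c\,h^{-\gam},\qquad \mu\de\le(1-\eps)\tau_*,
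\]
then \eqref{nudge} has a unique solution in $C([0,\infty);L^p)$, and
\[
\nm{\eta(t)-\tht(t)}{L^p}\le Ce^{-c\mu t}\sup_{[-\ell,0]}\nm{g-\tht}{L^p}.
\]
\end{thm}

\begin{thm}\label{thm4}
Let $0<\gam\le2$, and assume \eqref{J2} for $q=2$. Let $\tht$ be a solution of \eqref{sqg} for $t\ge-\ell$ with $|\nabla\tht|\le G$ and $|\tht|+|u|\le U$. Let $g\in C([-\ell,0];L^2)$ and $\Gamma=\sup_{[-\ell,0]}\nm{g-\tht}{L^2}$. There is $c=c(\gam,a,c_J)>0$ such that if
\[
\mu\ge2G,\qquad \mu h^\gam\le c\kap,\qquad \de(\mu+UN+\Gamma N^2)\le c,
\]
then every Leray solution of \eqref{nudge} satisfies $\nm{\eta(t)-\tht(t)}{L^2}\le4\Gamma e^{-\mu t/4}$.
\end{thm}

Leray solutions are defined in Section \ref{sec:four}. They exist globally.

\section{A priori estimates}\label{sec:apriori}

Put $\z=\eta-\tht$ and $w=\Ri^\perp\z$, so that $v=u+w$. Then
\begin{equation}\label{err}
\partial_t\z+\nabla\cdot(v\z)+\kap\Lam^\gam\z+\mu\bar\z=-\nabla\cdot(w\tht)+\mu(I-J_h)\bar\z .
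\end{equation}
In this section, constants depend only on $\gam,\al,a,c_J,\eps$ unless we indicate otherwise.

\subsection{A scalar delay equation}
Let $\mathcal P$ be the set of $(\tau,W)\in[0,\infty)^2$ such that
\[
\tau\,\sn(\om)+W|\cc(\om)|^{1/\gam}\le(1-\eps)\om\qquad\text{for all }\om\in\Omega .
\]
This set is star-shaped about the origin. It is compact, as one sees by testing with $\om_*$ and with one point at which $\cc<0$. The condition $\de\le(1-\eps)\de_*$ says exactly that $(\mu\de,UN\de)\in\mathcal P$. It implies $\mu\ell\le\ell_*:=(a+1)\tau_*$.

Let $E(t)=E(t;\tau,A,B)$ be the solution of
\[
E'(t)+AE(t)+\int_a^{a+1}e^{iBs}E(t-\tau s)\,ds=0,\qquad E(0)=1,\qquad E=0\text{ for }t<0 .
\]
Its Laplace transform is $1/D$, where $D(\sigma)=\sigma+A+m(\tau\sigma-iB)$.

\begin{lem}\label{scalar}
There are $c>0$ and $c_2\in(0,1/2]$ such that, whenever $(\tau,W)\in\mathcal P$, $A\ge0$ and $|B|\le WA^{1/\gam}$,
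\begin{equation}\label{Dlow}
|D(\sigma)|\ge c(1+|\sigma|+A)\qquad\text{for }\re\sigma\ge-c_2 .
\end{equation}
Moreover, $|\partial_A^j\partial_B^kE(t)|\le C_{jk}e^{-c_2t}$ for all $j,k\ge0$.
\end{lem}

\begin{proof}
Suppose that $D(iy)=0$ with $y$ real, and put $\om=\tau y-B$. Then $A=-\cc(\om)$ and $y=\sn(\om)$. Since $\cc$ is even and $\cc(0)=1$, we have $|\om|\in\Omega$. Since $\sn$ is odd and $\om=\tau\sn(\om)-B$,
\[
|\om|\le\tau\,\sn(|\om|)+W|\cc(\om)|^{1/\gam}\le(1-\eps)|\om|,
\]
which is impossible. So $D$ has no imaginary zeros. The same holds when $(\tau,B)$ is replaced by $(s\tau,sB)$, $0\le s\le1$. Zeros in $\re\sigma\ge0$ satisfy $|\sigma+A|\le1$, and for $s=0$ we have $D=\sigma+A+1$. By the argument principle, $D$ has no zeros in $\re\sigma\ge0$.

The term $m(\tau\sigma-iB)$ is uniformly bounded for $\re\sigma\ge-1$, so \eqref{Dlow} holds when $|\sigma|+A$ is large. For the remaining values it follows by compactness, if $c_2$ is small. Laplace inversion now gives
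\begin{equation}\label{laplace}
E(t)=e^{-(1+A)t}+\frac1{2\pi i}\int_{\re\sigma=-c_2}e^{\sigma t}\,\frac{1-m(\tau\sigma-iB)}{(\sigma+1+A)D(\sigma)}\,d\sigma .
\end{equation}
The fraction and its derivatives in $A$ and $B$ are $O((1+|\sigma|)^{-2})$. This proves the last claim.
\end{proof}

\subsection{Dyadic blocks in a moving frame}
For the rest of this section we assume the Standing Hypotheses and $\de\le(1-\eps)\de_*$. We let $\z$ be a continuous solution of \eqref{err} on $[-\ell,t_*]$ such that
\begin{equation}\label{boot}
Y(t):=\nm{\z(t)}{C^\al}\le M'\qquad\text{on }[-\ell,t_*],
\end{equation}
where $M'\ge2M$. The block $z=\Delta_\lam\z$ satisfies
\begin{equation}\label{block}
\partial_tz+v\cdot\nabla z+\kap\Lam^\gam z+\mu\bar z=F_\lam,
\end{equation}
where
\[
F_\lam=v\cdot\nabla z-\Delta_\lam\nabla\cdot(v\z)-\Delta_\lam\nabla\cdot(w\tht)+\mu\Delta_\lam(I-J_h)\bar\z .
\]
Define
\[
R_\lam:=\nm{F_\lam}{\infty}+\lam^{1-\al}\nm{v}{C^\al}\nm{z}{\infty},\qquad r:=\max\{1-\al,\,1+\al-\be\}.
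\]
By (H2), $0<r<\gam$. Apply \eqref{cet} to $(v,\z)$ and to $(w,\tht)$. Together with \eqref{Jblock} and the bound $\nm{w\cdot\nabla\Delta_\lam\tht}{\infty}\le C\lam^{1-\be}MY$, this gives
\[
\lam^\al R_\lam\le C\big(M'\lam^r+\mu\min\{1,h\lam\}^\al\big)Y^* .
\]
For $0\le s\le\gam$ we have $\mu(\lam/N)^s\le\mu+\kap\lam^\gam$. Therefore
\begin{equation}\label{rem}
\lam^\al R_\lam\le\Err\,(\mu+\kap\lam^\gam)\,Y^*,\qquad
\Err:=C\frac{M'N^r}\mu+C(hN)^{\min\{\al,\gam\}} .
\end{equation}
Note that $N^r/\mu\to0$ as $\mu\to\infty$.

Fix $0\le t_0\le t_1\le t_*$ and $x_1\in\T^2$. By Peano's theorem there is a solution of $\dot X=v(t,X)$ on $[t_0-\ell,t_1]$ with $X(t_1)=x_1$. The function $Z(t,y)=z(t,X(t)+y)$ satisfies
\begin{equation}\label{moving}
\partial_tZ+\kap\Lam^\gam Z+\mu\int_a^{a+1}Z\big(t-\de s,\,y+X(t)-X(t-\de s)\big)\,ds=H,
\end{equation}
where $H=F_\lam(t,X+y)-\big(v(t,X+y)-v(t,X)\big)\cdot\nabla Z$. By Bernstein's inequality,
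\begin{equation}\label{Hbound}
|H(t,y)|\le C(1+\lam|y|)R_\lam(t).
\end{equation}
The left side of \eqref{moving}, and hence $H$, has frequencies in $\lam/2\le|\xi|\le2\lam$.

Let $\chi$ be a smooth cutoff that equals $1$ on $\{1/2\le|\xi|\le2\}$ and is supported in $\{1/4\le|\xi|\le4\}$. The kernel of the multiplier $\chi(\xi/\lam)e^{-\kap t|\xi|^\gam}$ is bounded by $Ce^{-c\kap\lam^\gam t}\lam^2(1+\lam|y|)^{-4}$. Evaluate Duhamel's formula for \eqref{moving} at $y=0$, and take the supremum over $x_1$. With $n(t)=\nm{z(t)}{\infty}$, we obtain
\begin{equation}\label{heat}
n(t_1)\le Ce^{-c\kap\lam^\gam(t_1-t_0)}n(t_0)+C\int_{t_0}^{t_1}e^{-c\kap\lam^\gam(t_1-t)}\big(\mu n^*(t)+R_\lam(t)\big)\,dt .
\end{equation}

\subsection{A rough bound and a decay estimate}
Write $\widehat Y(t)=\sup_{[t_0-\ell,t]}Y$.

\begin{lem}\label{rough}
If $\Err$ is sufficiently small, then $\widehat Y(t_1)\le C_1e^{C_1\mu(t_1-t_0)}Y^*(t_0)$, where $C_1\ge1$.
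\end{lem}

\begin{proof}
By \eqref{rem} and \eqref{heat},
\[
\widehat Y(t_1)\le CY^*(t_0)+C\mu\int_{t_0}^{t_1}\widehat Y\,dt+C\Err\,\widehat Y(t_1).
\]
Absorb the last term and apply Gronwall's inequality.
\end{proof}

Let $\Osc$ be the supremum of $U^{-1}|v(t,X(t))-u(t_1,X(t_1))|$ over $t\in[t_0-\ell,t_1]$ and over all trajectories $X$ of $v$.

\begin{lem}\label{decay}
We have
\[
Y(t_1)\le C_2e^{-c_2\mu(t_1-t_0)}Y^*(t_0)+C_2(\Err+\Osc)\widehat Y(t_1).
\]
\end{lem}

\begin{proof}
\emph{High frequencies.} Let $\lam\ge L_0N$, where $L_0$ is a large constant. Put
\[
b(t)=e^{-\mu(t-t_0)}Y^*(t_0)+\Err\,\widehat Y(t_1),\qquad Q=\sup_{[t_0-\ell,t_1]}\lam^\al n/b .
\]
Then $\lam^\al n^*(t)\le e^{\ell_*}Qb(t)$ on $[t_0,t_1]$. Apply \eqref{heat} with any $t\in[t_0,t_1]$ as the final time, and use \eqref{rem} and $\kap\lam^\gam\ge L_0^\gam\mu$. This gives
\[
Q\le C+\frac{Ce^{\ell_*}}{cL_0^\gam-1}\,Q .
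\]
Fix $L_0$ so that the last coefficient is at most $1/2$. Then $\lam^\al n(t_1)\le Cb(t_1)$, as required.

\emph{Low frequencies.} Let $\lam<L_0N$, and put $V=u(t_1,x_1)$. For $t\in[t_0,t_1]$ and $s\in[a,a+1]$,
\[
\lam\,|X(t)-X(t-\de s)-\de sV|\le\lam\ell U\Osc\le C\Osc,
\]
because $UN\de$ is bounded on $\mathcal P$. Thus \eqref{moving} can be written as
\begin{equation}\label{frozen}
\partial_tZ+\kap\Lam^\gam Z+\mu\int_a^{a+1}Z(t-\de s,y+\de sV)\,ds=\widetilde H .
\end{equation}
By \eqref{rem}, \eqref{Hbound} and Bernstein's inequality,
\[
\lam^\al|\widetilde H(t,y)|\le C\mu(1+\lam|y|)(\Err+\Osc)\widehat Y(t_1).
\]
Equation \eqref{frozen} has constant coefficients. On the relevant frequencies, its fundamental solution is the multiplier
\[
\chi(\xi/\lam)\,E\big(\mu t;\ \mu\de,\ |\xi/N|^\gam,\ \de V\cdot\xi\big).
\]
Since $|V|\le U$, Lemma \ref{scalar} applies with $W=UN\de$. The functions $|\xi/N|^\gam$ and $\de V\cdot\xi$ have bounded derivatives with respect to $\xi/\lam$ on the support of $\chi$. So the kernel of this multiplier is bounded by $Ce^{-c_2\mu t}\lam^2(1+\lam|y|)^{-4}$.

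Move the part of the delay integral with $t-\de s<t_0$ to the right side of \eqref{frozen}. It vanishes for $t>t_0+\ell$, and it is bounded by $\mu n^*(t_0)$. Duhamel's formula at $y=0$ now gives
\[
\lam^\al|z(t_1,x_1)|\le Ce^{-c_2\mu(t_1-t_0)}Y^*(t_0)+C(\Err+\Osc)\widehat Y(t_1).\qedhere
\]
\end{proof}

\subsection{The initial transient}
At first $w$ may be much larger than $U$, and then $\Osc$ is not small. The next lemma shows that this lasts only for a time of order $1/\mu$.

\begin{lem}\label{layer}
For every $\lam_0\ge1$ there is $C'$, depending also on $\lam_0,M',\kap$, such that
\[
\nm{w(t)}{\infty}\le C_3Me^{-c_2\mu t}+C_3M'\lam_0^{-\al}+C'(\mu^{-1}+h^\al),\qquad 0\le t\le t_* .
\]
\end{lem}

\begin{proof}
For $\lam\le\lam_0$, \eqref{block} and \eqref{Jblock} give $|\partial_tz+\mu\bar z|\le C'(1+\mu h^\al)$. At each fixed $x$, apply Duhamel's formula with $E(\mu t;\mu\de,0,0)$, treating the history as above. Since $Y^*(0)\le2M$, we obtain
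\[
\nm{z(t)}{\infty}\le CM\lam^{-\al}e^{-c_2\mu t}+C'(\mu^{-1}+h^\al).
\]
For $\lam>\lam_0$ we use $\nm{z}{\infty}\le M'\lam^{-\al}$. The lemma follows from $\nm{w}{\infty}\le C\sum_\lam\nm{\Delta_\lam\z}{\infty}$.
\end{proof}

\subsection{The uniform estimate}
\begin{prop}\label{main}
There are $c_0,c_1,K,\mu_0$, with the dependence stated in Theorem \ref{thm1}, such that if \eqref{cond} holds and \eqref{boot} holds with $M'=4KM$, then
\[
Y(t)\le Ke^{-c_1\mu t}Y^*(0)\le M'/2,\qquad 0\le t\le t_* .
\]
\end{prop}

\begin{proof}
We choose the constants in the following order. Fix $T>\ell_*$ with $C_2e^{-c_2(T-\ell_*)}\le1/4$, and put $c_1=T^{-1}\log2$. Fix $\eps_0>0$ so small that Lemma \ref{rough} holds for $\Err\le\eps_0$ and that $2\eps_0C_1C_2e^{C_1T}\le1/4$. Fix $c_0$ so that the second term of $\Err$ in \eqref{rem} is at most $\eps_0/2$. Next fix $T_0\ge\ell_*$ with $C_3Me^{-c_2(T_0-\ell_*)}\le\eps_0U/4$, and put
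\[
K=2^{1+T_0/T}C_1^2e^{C_1(T_0+T)},\qquad M'=4KM .
\]
Finally, fix $\lam_0$ with $C_3M'\lam_0^{-\al}\le\eps_0U/4$.

If $\mu_0$ is large, then $\Err\le\eps_0$. Since $h^\gam\le c_0\kap/\mu$, Lemma \ref{layer} also gives
\begin{equation}\label{wsmall}
\nm{w(t)}{\infty}\le\tfrac34\eps_0U\qquad\text{for }\mu t\ge T_0-\ell_* .
\end{equation}
By \eqref{sqg} and (H3), $\nm{\partial_t\Delta_\lam u}{\infty}\le C(M,\kap)\lam^2$. Together with $\nm{\Delta_\lam u}{\infty}\le CM\lam^{-\al}$, this shows that $u$ is H\"older continuous in $(t,x)$, with bounds that do not depend on $\mu$. During a time $(T+\ell_*)/\mu$, a trajectory of $v$ moves by at most $CM'(T+\ell_*)/\mu$. For large $\mu_0$, therefore, $u$ oscillates by at most $\eps_0U/4$ along such a piece of trajectory. With \eqref{wsmall}, this gives $\Osc\le\eps_0$ whenever $\mu t_0\ge T_0$ and $\mu(t_1-t_0)\le T$.

Put $s_k=(T_0+kT)/\mu$. Apply Lemmas \ref{rough} and \ref{decay} with $t_0=s_k$ and $t_1\in[s_{k+1}-\ell,s_{k+1}]$. They give $Y^*(s_{k+1})\le\frac12Y^*(s_k)$ whenever $s_{k+1}\le t_*$. By Lemma \ref{rough}, we have $Y\le C_1e^{C_1T_0}Y^*(0)$ up to time $s_0$, and
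\[
Y(t)\le2^{-k}C_1^2e^{C_1(T_0+T)}Y^*(0)\qquad\text{for }s_k\le t\le s_{k+1}.
\]
This proves the first inequality. The second follows from $Y^*(0)\le2M$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:one}

\subsection{Existence and synchronization}
Let $S_k$ be convolution with a smooth, nonnegative kernel of mass one, supported in the disc of radius $1/k$. Consider
\begin{equation}\label{reg}
\partial_t\z+S_k(u+w)\cdot\nabla\z+\kap\Lam^\gam\z=-S_k\big[\nabla\cdot(w\tht)+\mu J_h\bar\z\big],
\end{equation}
with history $S_k(g-\tht)$. Every spatial derivative of the source is bounded by a $k$-dependent multiple of $\nm{\z}{\infty}^*$, and every spatial derivative of the drift by a multiple of $1+\nm{\z}{\infty}$. Picard iteration gives a local solution that is smooth in $x$. By the maximum principle, $\nm{\z}{\infty}$ grows at most exponentially, so this solution $\z_k$ is global. In particular, $\nm{\z_k(t)}{C^\al}$ is continuous in $t$.

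Section \ref{sec:apriori} applies to \eqref{reg}, with $S_ku$ and $S_k(u+w)$ in place of $u$ and $v$. Indeed, $S_k$ commutes with $\Delta_\lam$ and increases neither sup norms nor moduli of continuity. Also, $S_kJ_h$ satisfies \eqref{J1} with $h+1/k$ in place of $h$ and with constant $c_J+1$. We halve $c_0$ and take $k$ large. Proposition \ref{main} and continuity in time then show that \eqref{boot} never fails. Hence $\z_k$ satisfies \eqref{sync}, uniformly in $k$.

For each $\lam$, the derivative $\partial_t\Delta_\lam\z_k$ is bounded uniformly in $k$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{\al'}$ for every $\al'<\al$, locally uniformly in time. The limit solves \eqref{err} and satisfies \eqref{sync}.

\subsection{Uniqueness}
Let $\eta_1$ and $\eta_2$ be two solutions that are bounded in $C^\al$. Their difference $\z$ solves \eqref{err} with $v=\Ri^\perp\eta_1$, with $\tht$ replaced by $\eta_2$, and with zero history. Choose $\al'\in(0,\al)$ such that $r':=1+\al'-\al<\gam$. By \eqref{cet} and \eqref{Jblock},
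\[
\lam^{\al'}(\mu n^*+R_\lam)\le C\lam^{r'}\nm{\z}{C^{\al'}}^*,
\]
where $C$ may now depend on $\mu$ and on the two solutions. Since $\lam^{r'}e^{-c\kap\lam^\gam t}\le Ct^{-r'/\gam}$, \eqref{heat} gives
\[
\sup_{[0,t]}\nm{\z}{C^{\al'}}\le Ct^{1-r'/\gam}\sup_{[0,t]}\nm{\z}{C^{\al'}} .
\]
So $\z=0$ for a short time, and we may iterate. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Instability of the state of rest}\label{sec:rest}
Fix any $\tau_1>\tau_*$. We show that for large $\mu$ the theorem holds whenever $\tau:=\mu\de\ge\tau_1$. Take $\tht=f=0$, and let $\eta$ be a small multiple of $\re e^{\sigma t/\de+ix_1}$. The nonlinear term vanishes, and $J_h\eta=\eta$ because $h\le1$. So $\eta$ solves \eqref{nudge} if
\begin{equation}\label{char}
\sigma/\tau+A+m(\sigma)=0,\qquad A=\kap/\mu .
\end{equation}
We need a root with $\re\sigma>0$.

First let $A=0$. Roots with $\re\sigma\ge0$ satisfy $|\sigma|\le\tau$, and $i\om_*$ is a root when $\tau=\tau_*$. At any imaginary root we have $\tau=-\sigma/m(\sigma)$, and
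\[
\frac{d\log\tau}{d\sigma}=a+\frac12+\frac2\sigma-\frac12\coth\frac\sigma2
\]
has real part $a+\frac12>0$. As $\tau$ increases, therefore, roots cross the imaginary axis only from left to right. So there is a root with $\re\sigma>0$ for every $\tau>\tau_*$. By Rouch\'e's theorem and compactness, this remains true for $\tau$ in any fixed interval $[\tau_1,L]$ and all small $A$.

It remains to consider $a>0$ and large $\tau$. Then $\Sigma:=-a^{-1}\log(A+1/\tau)$ is large. Every fixed point of the map
\[
\sigma\mapsto a^{-1}\big[\log(1-e^{-\sigma})-i\pi-\log\sigma-\log(A+\sigma/\tau)\big]
\]
solves \eqref{char}. On the disc $|\sigma-\Sigma|\le\Sigma/2$ this map equals $\Sigma+O(\log\Sigma)$. So it has a fixed point there, by Brouwer's theorem.

If $\gam>1$, then $\mu\de_*\to\tau_*$ by \eqref{sandwich}. Taking $\tau_1=(1+\eps/2)\tau_*$ proves the theorem in that case. From now on, $\gam\le1$.

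\subsection{A neutral mode on a Kolmogorov flow}
The function $\de_*\Phi$ does not depend on $\mu$ if $\gam=1$. If $\gam<1$, it converges to $|\cc|^{1/\gam}/(b_*\om)$ as $\mu\to\infty$. In both cases, by \eqref{first}, the limit attains its maximum $1$ over $\Omega$ at a point in the closure of $\{\cc<0\}$. The zeros of $\cc'$ are isolated. We can therefore fix $\om_0>0$, independent of $\mu$, such that for all large $\mu$
\begin{equation}\label{om0}
\cc(\om_0)<0,\qquad \cc'(\om_0)\ne0,\qquad \de_*\Phi(\om_0)\ge(1+\eps/2)^{-1}.
\end{equation}
By \eqref{first}, we can also fix $\tau_1>\tau_*$ with $\sn(\om_0)/\om_0<1/\tau_1$. In view of Section \ref{sec:rest}, we may assume that
\[
(1+\eps)\de_*\le\de\le\tau_1/\mu .
\]
Let $k=\lceil N|\cc(\om_0)|^{1/\gam}\rceil$.

The linearization of \eqref{err} at $\tht_V=V\sin x_2$ is
\begin{equation}\label{lin}
\partial_t\z+\kap\Lam^\gam\z+V\cos x_2\,\partial_1(1-\Lam^{-1})\z+\mu J_h\bar\z=0 .
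\end{equation}
We look for a solution
\begin{equation}\label{mode}
\z=\re\big(e^{i(kx_1-\om t/\de)}\phi(x_2)\big),\qquad \om\in\R .
\end{equation}
On $L^2(\T)$, define Fourier multipliers by
\[
\dd(n)=\sqrt{k^2+n^2},\qquad \bb=1-1/\dd,\qquad \qq(n)=\mu\,m(-i\om)\big(j(hk,hn)-1\big).
\]
Then \eqref{mode} solves \eqref{lin} if $\mathcal A\phi=\nu(\om)\phi$, where
\[
\mathcal A=\kap\dd^\gam+\qq+ikV(\cos x_2)\,\bb,\qquad \nu(\om)=i\om/\de-\mu\,m(-i\om).
\]

We have $\kap k^\gam\le2\mu$ and $|\qq|\le\mu$. Where $\qq\ne0$, we also have $\kap\dd^\gam\ge\kap h^{-\gam}\ge4\mu$. It follows that $\qq(n)=0$ for $|n|\le k$ and that $|\qq|\le\frac\kap2(\dd^\gam-k^\gam)$. So Lemma \ref{spec} of the appendix applies on the rectangle
\[
\mathcal Q=\{(V,\om):k^{\gam-2}\le V\le U,\ |\om-\om_0|\le\om_1\},
\]
where $\om_1>0$ is a small constant chosen below.

Let $\nu_1,\dots,\nu_J$ be the eigenvalues of $\mathcal A$ inside the circle given by that lemma, counted with multiplicity. The circle stays in the resolvent set, and both it and $\mathcal A$ vary continuously on $\mathcal Q$. Hence $J\ge1$ is constant, and the unordered set of eigenvalues is continuous on $\mathcal Q$ \cite[Ch.~IV, \S3.5]{Kato}. Each eigenvalue lies within $U+\sqrt{\kap U}$ of $\kap k^\gam+ikV$. Thus $\nu_i-\nu(\om)=\Xi+O(1)$, where
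\[
\Xi(V,\om)=\big[\kap k^\gam+\mu\,\cc(\om)\big]+i\big[kV+\mu\,\sn(\om)-\om/\de\big].
\]

Fix $\om_1$ small, and then take $\mu$ large. On the boundary of $\mathcal Q$ we have the following, for some $c>0$ independent of $\mu$ and $\de$.
\begin{itemize}
\item On the sides $\om=\om_0\pm\om_1$, we have $\re\Xi=\mu(\cc(\om)-\cc(\om_0)+o(1))$. These two values have opposite signs and modulus at least $c\mu$.
\item On the side $V=k^{\gam-2}$, we have $\im\Xi\le1+\mu(\sn(\om)-\om/\tau_1)\le-c\mu$.
\item On the side $V=U$, by \eqref{om0} and $\mu\le\tau_*/\de_*$,
\[
\im\Xi\ge\om_0\big(\Phi(\om_0)-1/\de\big)-C\om_1/\de_*\ge c\mu .
\]
\end{itemize}
So $\Xi$ has winding number $\pm1$ along $\partial\mathcal Q$. Each ratio $(\nu_i-\nu(\om))/\Xi$ is within $1/2$ of $1$ there. Hence the continuous function $\prod_i(\nu_i-\nu(\om))$ has winding number $\pm J\ne0$, and it vanishes at an interior point of $\mathcal Q$.

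At that point $0<V<U$, and there is $\phi\ne0$ with $\mathcal A\phi=\nu(\om)\phi$. The function $\phi$ is smooth, because $\mathcal A-\kap\dd^\gam$ is bounded on every Sobolev space. Thus \eqref{mode} is a smooth, time-periodic solution of \eqref{lin}, and its $L^2$ norm is a positive constant.

\subsection{An exact nonlinear solution}
We now use Golovkin's trick. For small $s>0$, put
\[
\tht=\tht_V-s\z/2,\qquad \eta=\tht_V+s\z/2,
\]
and define $f$ by \eqref{sqg}. The terms quadratic in $s$ cancel in the difference of the nonlinearities:
\[
\Ri^\perp\eta\cdot\nabla\eta-\Ri^\perp\tht\cdot\nabla\tht=s\big(\Ri^\perp\tht_V\cdot\nabla\z+\Ri^\perp\z\cdot\nabla\tht_V\big).
\]
By \eqref{lin}, $\eta$ solves \eqref{nudge} with $g=\eta|_{[-\ell,0]}$. As $s\to0$, we have $\tht,\eta\to\tht_V$ and $f\to\kap\tht_V$, with all derivatives. Since $V<U$, hypotheses (H3) and (H4) hold for small $s$, with $M$ depending only on $\kap,U,\be$. Finally, $\nm{\eta-\tht}{L^2}=s\nm{\z}{L^2}$ is a positive constant. \qed

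\begin{rmk}
Even for the steady solution $\tht_V$, whose force $\kap\tht_V$ is independent of time, estimate \eqref{sync} cannot hold with any $K,c_1>0$ for all $g$ near $\tht_V$. Otherwise, take $g=\tht_V+s\z$, divide the error by $s$, and let $s\to0$. A subsequence converges to a decaying solution of \eqref{lin} with the same history as $\z$. By the uniqueness argument of Section \ref{sec:one}, this solution is $\z$, which does not decay.
\end{rmk}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{first}, $(\mu\de,0)\in\mathcal P$. Let $\mathcal D=N^{-\gam}\Lam^\gam$, and let $\mathcal G(t)$ be the multiplier $E(\mu t;\mu\de,|\xi/N|^\gam,0)$. Fix $0\le b<1$. By \eqref{Dlow}, $A^b$ times the fraction in \eqref{laplace} is $O((1+|\sigma|)^{b-2})$. So are its derivatives of every order with respect to $\log A$. Mikhlin's theorem therefore gives
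\begin{equation}\label{green}
\nm{\mathcal D^b\mathcal G(t)}{L^p\to L^p}\le C\big(1+(\mu t)^{-b}\big)e^{-c_2\mu t}.
\end{equation}

Put $b_1=(1+2/p)/\gam<1$. Since $\Lam^{-2/p}$ maps $L^{p/2}$ to $L^p$,
\[
\nm{\mathcal D^{-b_1}\nabla\cdot(v\z+w\tht)}{L^p}\le CN^{1+2/p}\big(\Theta+\nm{\z}{L^p}\big)\nm{\z}{L^p}.
\]
Put $s=1/(p-1)$ and $b_2=s/\gam<1$. Complex interpolation between the $H^{-1}$ bound in \eqref{J2} and the $L^{2p}$ bound gives
\[
\nm{\mathcal D^{-b_2}(I-J_h)\bar\z}{L^p}\le C(hN)^s\nm{\bar\z}{L^p}.
\]
Write \eqref{err} in Duhamel form with $\mathcal G$, treating the history as in Lemma \ref{decay}. The singularities in \eqref{green} are integrable. A contraction argument therefore gives a unique local solution in $C_tL^p$, which continues as long as its norm is bounded.

Let $Q(t)=\sup_{-\ell\le t'\le t}e^{c_2\mu t'/2}\nm{\z(t')}{L^p}$. The same bounds give
\[
Q(t)\le CQ(0)+C\Big[\frac{\Theta+Q(t)}{\kap N^{\gam-1-2/p}}+(hN)^s\Big]Q(t),\qquad Q(0)\le2\Theta .
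\]
The hypotheses on $\mu$ and $h$ make the coefficient of $Q(t)$ at most $1/2$ as long as $Q(t)\le8C\Theta$. By continuity, $Q(t)\le2CQ(0)$ for all $t$. \qed

\subsection{Proof of Theorem \ref{thm4}}\label{sec:four}
In this proof $\|\cdot\|$ is the $L^2$ norm. We call $\eta$ a Leray solution if $\z\in C_{\rm w}L^2\cap L^2_{\rm loc}H^{\gam/2}$ solves \eqref{err} in distributions and satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\z\|^2+\kap\|\Lam^{\gam/2}\z\|^2\le-\langle w\cdot\nabla\tht,\z\rangle-\mu\langle J_h\bar\z,\z\rangle
\end{equation}
in integrated form, starting from $t=0$ and from almost every later time. The Galerkin method produces such solutions, since the approximations converge strongly in $L^2_{t,x}$ on bounded time intervals.

We have $|\langle w\cdot\nabla\tht,\z\rangle|\le G\|\z\|^2\le\frac\mu2\|\z\|^2$. Since $\mu\ell$ is small, \eqref{energy} gives $\|\z\|\le2\Gamma$ on $[-\ell,\ell]$. For $t\ge\ell$, let $y(t)=\sup_{[t-2\ell,t]}\|\z\|$, and suppose that $y(t)\le5\Gamma$. Let $P$ be the projection onto $|\xi|\le L_0N$. By \eqref{err} and Bernstein's inequality,
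\[
\|P\partial_t\z\|\le C(L_0)(\mu+UN+\Gamma N^2)\,y(t)\qquad\text{on }[t-\ell,t].
\]
Hence $\|P(\z-\bar\z)(t)\|\le C(L_0)\,c\,y(t)$. Next, write
\[
\z-J_h\bar\z=P(\z-\bar\z)+(I-P)(\z-\bar\z)+(I-J_h)\bar\z .
\]
The last two terms have $H^{-\gam/2}$ norm at most $C\big((L_0N)^{-\gam/2}+h^{\gam/2}\big)y$. By Young's inequality,
\[
\mu\langle\z-J_h\bar\z,\z\rangle\le\kap\|\Lam^{\gam/2}\z\|^2+\mu\big(CL_0^{-\gam}+C(L_0)\,c\big)y^2 .
\]
Choose $L_0$ large and then $c$ small. Then \eqref{energy} becomes
\[
\frac d{dt}\|\z\|^2+\mu\|\z\|^2\le\frac\mu8\,y^2 .
\]

Put $b(t)=9\Gamma^2e^{-\mu(t-\ell)/2}$. As long as $\|\z\|^2\le b$, we have $y^2\le e^{\mu\ell}b\le2b\le(5\Gamma)^2$. Integrating from time $\ell$ then gives $\|\z\|^2\le(\frac49+\frac12)b$. By \eqref{energy}, $\|\z\|$ has no upward jumps. So $\|\z\|^2\le b$ for all $t\ge\ell$, and the theorem follows. \qed

\subsection{Concluding remarks}
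The two terms in \eqref{destar} correspond to two ways in which the algorithm can fail. The first is overshooting: a strong feedback acts on old data. The second is sweeping: during the window, the flow moves a structure of size $1/N$ by a distance comparable to its wavelength, so that the correction has the wrong sign. In \cite{JMOT} it is suggested that the window be compared with an eddy turnover time. For $\gam\le1$, our results show that the sweeping time $1/(UN)$ must also be taken into account.

Our results have the following limits. Theorem \ref{thm2} shows that $\de_*$ is sharp for the class of flows of speed at most $U$; a particular flow may tolerate a longer window. For $\gam<1$, the regularity of the reference flow is a hypothesis. Finally, the size of $g$ enters the lower bound on $\mu$ in Theorems \ref{thm1} and \ref{thm3}. In Theorem \ref{thm4}, as in \cite{JMOT}, it enters the upper bound on $\de$. This costs nothing in practice, since one may take $g=0$. We have not been able to decide whether a single choice of $\mu$, $h$ and $\de>0$ works for all $g$.

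\appendix
\section{An eigenvalue of the linearized operator}

Near the maximum of the shear, $\mathcal A$ is close to the complex harmonic oscillator $-\partial_y^2-iy^2$ on $L^2(\R)$. The eigenvalues of that operator are $(2n+1)e^{-i\pi/4}$, $n\ge0$, and its first eigenfunction is $\exp(-e^{-i\pi/4}y^2/2)$; see \cite{Dav}. For a similar reduction in the theory of enhanced dissipation, see \cite{GGN}.

\begin{lem}\label{spec}
Let $0<\gam\le1$ and $\kap,U>0$. The following holds for all sufficiently large integers $k$. Let $k^{\gam-2}\le V\le U$. Let $\qq$ be a bounded multiplier with $\qq(n)=0$ for $|n|\le k$ and $|\qq|\le\frac\kap2(\dd^\gam-k^\gam)$. Put $\varrho=\frac12(\gam\kap Vk^{\gam-1})^{1/2}$. Then the circle with radius $\varrho$ and center $\kap k^\gam+i(k-1)V+\varrho e^{-i\pi/4}$ lies in the resolvent set of
\[
\mathcal A=\kap\dd^\gam+\qq+ikV(\cos x_2)\,\bb,
\]
and it encloses at least one eigenvalue.
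\end{lem}

\begin{proof}
It suffices to argue along an arbitrary sequence of admissible $(k,V,\qq)$ with $k\to\infty$. The operator $\mathcal A$ has compact resolvent. Let $\rho^4=\gam\kap k^{\gam-3}/V$. Then $\varrho=kV\rho^2/2$, $\rho\to0$ and $k\rho\to\infty$.

Rescale by $x_2=\rho y$ and $n=\xi/\rho$, and write $\nu=\kap k^\gam+i(k-1)V+\varrho\sigma$. On the circle $|y|\le\pi/\rho$, a direct computation gives
\[
\mathcal T_k(\sigma):=\varrho^{-1}(\mathcal A-\nu)\bb^{-1}=P_k(-i\partial_y)-iQ_k(y)-\sigma\bb^{-1},
\]
where
\[
Q_k=\frac{2(1-\cos\rho y)}{\rho^2},\qquad
P_k=\frac{\kap(\dd^\gam-k^\gam)+\qq+iV(1-k/\dd)}{\varrho\,\bb}.
\]
The main part of $P_k$ is
\[
P_k^0(\xi):=\frac{\kap(\dd^\gam-k^\gam)}\varrho=\frac2\gam(k\rho)^2\Big[\Big(1+\frac{\xi^2}{(k\rho)^2}\Big)^{\gam/2}-1\Big].
\]
It satisfies $c\min\{\xi^2,|\xi|^\gam\}\le P_k^0\le\xi^2$. We also have $1-k/\dd\le(\dd^\gam-k^\gam)/(\gam k^\gam)$, and $\bb\to1$ uniformly. Hence $|P_k-P_k^0|\le\frac34P_k^0$ for large $k$, and $P_k\to\xi^2$ locally uniformly. Similarly, $Q_k\ge4y^2/\pi^2$, and $Q_k\to y^2$ locally uniformly. By Parseval's identity, for $\psi\in C_c^\infty(\R)$,
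\begin{equation}\label{conv}
\big\|\mathcal T_k(\sigma)\psi-(-\psi''-iy^2\psi-\sigma\psi)\big\|_{L^2}\to0,
\end{equation}
uniformly for bounded $\sigma$. The corresponding statement holds for the adjoints.

We claim that $\mathcal T_k(\sigma)^{-1}$ exists and is uniformly bounded for $|\sigma-e^{-i\pi/4}|=1$ and large $k$. If not, then along a subsequence there are $\sigma_k\to\sigma$ on this circle and unit vectors $\psi_k$ with $\mathcal T_k(\sigma_k)\psi_k\to0$. The real part of $\langle\mathcal T_k(\sigma_k)\psi_k,\psi_k\rangle$ bounds $\langle P_k^0\psi_k,\psi_k\rangle$. The imaginary part then bounds $\int y^2|\psi_k|^2\,dy$. So the $\psi_k$ are locally bounded in $H^{\gam/2}$ and have uniformly small tails. Extended by zero, a subsequence converges in $L^2(\R)$ to a unit vector $\psi$. By the adjoint form of \eqref{conv}, $-\psi''-iy^2\psi=\sigma\psi$. But the circle contains no eigenvalue of the oscillator. This proves the claim.

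Suppose finally that, along a subsequence, the circle encloses no eigenvalue of $\mathcal A$. Then $\mathcal T_k(\sigma)^{-1}$ is holomorphic in the disc. By the maximum principle, it is uniformly bounded at the center $\sigma=e^{-i\pi/4}$. By \eqref{conv},
\[
\nm{\psi}{L^2}\le C\,\big\|-\psi''-iy^2\psi-e^{-i\pi/4}\psi\big\|_{L^2}\qquad\text{for all }\psi\in C_c^\infty(\R).
\]
This fails for cutoffs of the first eigenfunction.
\end{proof}

\end{document}
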